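\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qbin}[3]{\begin{bmatrix}#1\\#2\end{bmatrix}_{#3}}

\title{An elementary proof of positivity\\ for rank-two quantum greedy elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee, Li, Rupel and Zelevinsky conjectured, and Tang recently proved, that
the quantum greedy elements of the rank-two quantum cluster algebra with
exponents $(b,c)$ are universally positive when $b\mid c$ or $c\mid b$.
We give a short proof using only polynomial rings and the unimodality of
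$\mathfrak{sl}_2$-characters. It also gives more: for arbitrary $b$ and $c$,
the greedy element with label $(A,N)$ is universally positive whenever
$b\mid cA$ or $c\mid bN$.
\end{abstract}

\section{Introduction}

Fix positive integers $b,c$. Write $\N=\Z_{\ge0}$ and $[a]_+=\max(a,0)$.
Let $X_2X_1=v^2X_1X_2$, and for $m=(m_1,m_2)\in\Z^2$ put
\[
 X^m=v^{m_1m_2}X_1^{m_1}X_2^{m_2},\qquad\text{so that}\qquad
 X^mX^{m'}=v^{-\det(m,m')}X^{m+m'}.
\]
The cluster variables $X_k$, $k\in\Z$, are defined by
$X_{k+1}X_{k-1}=v^bX_k^b+1$ for odd $k$ and
$X_{k+1}X_{k-1}=v^cX_k^c+1$ for even $k$. An element is \emph{universally
positive} if, for every cluster $\{X_k,X_{k+1}\}$, it is an
$\N[v^{\pm1}]$-combination of the normalized monomials
$v^{rs}X_k^rX_{k+1}^s$, $r,s\in\Z$.

For $(A,N)\in\Z^2$, the \emph{quantum greedy element} is
\[
 G(A,N)=\sum_{p,q\ge0}e(p,q)\,X^{(-A+bp,\,-N+cq)},
\]
where $e(0,0)=1$ and, for $(p,q)\ne(0,0)$,
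\begin{equation}\label{rec}
e(p,q)=
\begin{cases}
\displaystyle\sum_{i=1}^{p}(-1)^{i-1}e(p-i,q)\qbin{[N-cq]_++i-1}{i}{v^b}
 &\text{if }cAq\le bNp,\\[3mm]
\displaystyle\sum_{i=1}^{q}(-1)^{i-1}e(p,q-i)\qbin{[A-bp]_++i-1}{i}{v^c}
 &\text{if }cAq\ge bNp.
\end{cases}
\end{equation}
The quantum binomials are the symmetric ones, formed from
$[n]_u=(u^n-u^{-n})/(u-u^{-1})$.

\begin{theorem}\label{main}
If $b\mid cA$ or $c\mid bN$, then $G(A,N)$ is universally positive.
In particular, if $b\mid c$ or $c\mid b$, then every quantum greedy element
is universally positive.
\end{theorem}

\paragraph{Previous results.}
Positivity at $v=1$ is due to Lee, Li and Zelevinsky \cite{LLZ}.
Lee, Li, Rupel and Zelevinsky constructed the quantum greedy elements and
found that they need not be positive \cite{LLRZ1,LLRZ2}. They conjectured the
last sentence of Theorem~\ref{main} \cite[Conjecture~1.10]{LLRZ2}.
For $b=c$, Davison and Mandel \cite{DMa} proved positivity of the closely
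related quantum theta functions by Donaldson--Thomas theory.

Tang \cite{T} proved the conjecture, and to our knowledge that is the only
previous proof. It uses Springer theory on families of framed quiver moduli,
intersection cohomology, and the cohomological integrality theorem of
\cite{DMe}. It reaches the greedy elements through quantum scattering
diagrams and broken lines, the equality of the classical greedy and theta
bases \cite{CG}, and the support characterization of \cite{LLRZ2}.

\paragraph{What is new.}
Our proof uses none of these tools. A conjugation formula, \eqref{formula}
below, solves the recurrence \eqref{rec} directly in terms of a factorization
of two quantum dilogarithms. We construct that factorization from scratch,
using two filtrations on polynomials. The criterion in Theorem~\ref{main} for
arbitrary $(b,c)$ also appears to be new. For $(b,c)=(2,3)$ it covers all
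labels with $2\mid A$ or $3\mid N$, whereas $G(3,4)$ has the coefficient
$v^2-1+v^{-2}$ \cite{LLRZ1}.

We quote two facts about greedy elements. Both hold for all $(b,c)$, including
those for which positivity fails. First, \eqref{rec} has a unique solution, and
it has finite support \cite[Theorem~1.7]{LLRZ2}. Second, the ring automorphisms
$\sigma_1,\sigma_2$ given by $\sigma_i(X_k)=X_{2i-k}$ and $\sigma_i(v)=v^{-1}$
satisfy
\begin{equation}\label{refl}
 \sigma_1G(A,N)=G(A,c[A]_+-N),\qquad \sigma_2G(A,N)=G(b[N]_+-A,N);
\end{equation}
see \cite[Theorem~1.9(b) and its proof in \S5]{LLRZ2}.

\paragraph{Sources of ideas.}
Reading \eqref{rec} as the vanishing of coefficients in a neighbouring cluster
goes back to \cite{LLZ}, and \eqref{formula} is an algebraic substitute for
the broken lines of \cite{CG}. The idea of splitting a dilogarithm and
applying $\mathfrak{sl}_2$-unimodality to this problem is Tang's. Similar
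arguments are classical for rational $q$-Catalan numbers; compare \cite{H}.

The polynomials $K(S,T)$ below are shuffle kernels from \cite{KS}.
Lemma~\ref{HN} is a form of the Harder--Narasimhan decomposition of \cite{FR},
and its proof borrows the ordering by distance from \cite{K}.
Lemma~\ref{PBW} is an elementary case of cohomological integrality
\cite{E,DMe}. Degree bounds like those in \eqref{B} are used by Jindal and
Negu\c{t} \cite{JN} to describe BPS Lie algebras. No result of these papers is
assumed.

\section{Reduction to a factorization}

Put $g=\gcd(b,c)$ and $\ell=\operatorname{lcm}(b,c)$, so $g\ell=bc$. We work
with formal sums of monomials $X^m$ that have coefficients in $\Z((v))$ and
exponents $m_1,m_2$ bounded below. Such a sum is \emph{positive} if its
coefficients lie in $\N((v))$. Define
\[
 E_1=\prod_{i\ge0}\bigl(1+v^{(2i+1)b}X_1^b\bigr),\qquad
 E_2=\prod_{i\ge0}\bigl(1+v^{(2i+1)c}X_2^c\bigr).
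\]
Throughout, $D=(D_1,D_2)$ denotes a nonzero element of $b\N\times c\N$. Its
\emph{slope} is $D_2/D_1\in[0,\infty]$, and $Z_D=X_1^{D_1}X_2^{D_2}$.

\begin{proposition}\label{fact}
There are signs $\epsilon_D=\pm1$ and numbers $a_{D,j}\in\N$, zero for $j<0$,
such that
\begin{equation}\label{prod}
 E_1E_2=\prod_D f_D,\qquad
 f_D=\prod_{j\in\Z}\bigl(1+\epsilon_Dv^jZ_D\bigr)^{\epsilon_Da_{D,j}},
\end{equation}
with the $f_D$ ordered by decreasing slope, and such that for all $j$
\begin{equation}\label{mono}
 a_{D,j+2n}\ge a_{D,j}\quad\text{whenever $n\ge0$ lies in }
 D_1\Z+\ell\Z\text{ or in }D_2\Z+\ell\Z.
\end{equation}
\end{proposition}

Factors of equal slope commute, and only finitely many $f_D$ affect any given
monomial. We prove the proposition in Sections~\ref{s:two} and~\ref{s:proof},
after deducing the theorem from it.

We first record some conjugations. Since $Z_DX^m=v^{-2\det(D,m)}X^mZ_D$, we
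have
\begin{equation}\label{conjf}
 f_D^{\pm1}X^mf_D^{\mp1}
 =X^m\prod_j\bigl(1+\epsilon_Dv^jZ_D\bigr)^{\pm\epsilon_D(a_{D,j+2n}-a_{D,j})},
 \qquad n=\det(D,m).
\end{equation}
In the same way, using the $q$-binomial theorem, for $m_2=-n<0$ we get
\begin{equation}\label{conj1}
 E_1X^mE_1^{-1}=X^m\prod_{i=0}^{n-1}\bigl(1+v^{(2i+1)b}X_1^b\bigr)^{-1}
 =\sum_{i\ge0}(-1)^i\qbin{n+i-1}{i}{v^b}X^{m+(bi,0)},
\end{equation}
and for $m_1=-n<0$ we get
\begin{equation}\label{conj2}
 E_2^{-1}X^mE_2=X^m\prod_{i=0}^{n-1}\bigl(1+v^{-(2i+1)c}X_2^c\bigr)^{-1}
 =\sum_{i\ge0}(-1)^i\qbin{n+i-1}{i}{v^c}X^{m+(0,ci)}.
\end{equation}
The opposite conjugations invert these finite products. Hence
$E_1^{-1}X^mE_1$ is positive if $m_2<0$, and $E_2X^mE_2^{-1}$ is positive if
$m_1<0$.

\begin{proof}[Proof of Theorem~\ref{main}]
The group generated by $\sigma_1,\sigma_2$ is transitive on clusters. It takes
normalized monomials to normalized monomials, because
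$v^{-rs}X_{k+1}^rX_k^s=v^{rs}X_k^sX_{k+1}^r$. The changes of label in
\eqref{refl} preserve the hypothesis on $(A,N)$. So it suffices to prove that
$e(p,q)\in\N[v^{\pm1}]$.

If $A\le0$ or $N\le0$, then \eqref{rec} and the $q$-binomial theorem give
\[
 e(p,q)=\qbin{[N]_+}{p}{v^b}\qbin{[A]_+}{q}{v^c},
\]
as noted in \cite[Proposition~3.5]{LLRZ2}. So assume $A,N>0$, and put
$o=(-A,-N)$.

\smallskip\noindent\emph{Step 1: a formula for $G(A,N)$.}
Write $E_1E_2=\Phi_+\Phi_0\Phi_-$, collecting the $f_D$ of slope greater than,
equal to, and less than $N/A$. Since $\Phi_0$ commutes with $X^o$, we may
define
\begin{equation}\label{formula}
 \widetilde G=E_1^{-1}\bigl(\Phi_+X^o\Phi_+^{-1}\bigr)E_1
 =E_2\bigl(\Phi_-^{-1}X^o\Phi_-\bigr)E_2^{-1}
 =\sum_{p,q\ge0}\tilde e(p,q)X^{o+(bp,cq)}.
\end{equation}
We claim that \emph{$G(A,N)$ is obtained from $\widetilde G$ by deleting the
monomials $X^m$ with $m\in\N^2$.}

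If $bp\ge A$ and $cq\ge N$, all the binomials in \eqref{rec} vanish, so
$e(p,q)=0$. The remaining pairs form a set that is closed under decreasing $p$
or $q$, and $\tilde e(0,0)=1$. It therefore suffices to show that $\tilde e$
satisfies \eqref{rec} at each remaining pair $(p,q)\ne(0,0)$.

Suppose $cAq\le bNp$. For a remaining pair this forces $cq<N$. The vector
$(bp,cq)$ has slope at most $N/A$, so $X^{o+(bp,cq)}$ does not occur in
$E_1\widetilde GE_1^{-1}=\Phi_+X^o\Phi_+^{-1}$. By \eqref{conj1}, this says
\[
 \sum_{i=0}^p(-1)^i\qbin{N-cq+i-1}{i}{v^b}\tilde e(p-i,q)=0,
\]
which is the first line of \eqref{rec}. If $cAq\ge bNp$, then $bp<A$, and the
second line follows in the same way from
$E_2^{-1}\widetilde GE_2=\Phi_-^{-1}X^o\Phi_-$ and \eqref{conj2}.

\smallskip\noindent\emph{Step 2: positivity.}
All exponents that arise have the form $m=o+(bp,cq)$. If $b\mid cA$, then
$\ell\mid cm_1$, so $\det(D,m)=D_1m_2-D_2m_1\in D_1\Z+\ell\Z$. If $c\mid bN$,
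then likewise $\det(D,m)\in D_2\Z+\ell\Z$. The series
$(1+\epsilon v^jZ_D)^\epsilon$ is positive for both signs $\epsilon$, so
\eqref{mono} and \eqref{conjf} show that
\begin{equation}\label{wall}
 f_D^{\pm1}X^mf_D^{\mp1}\text{ is positive whenever }\pm\det(D,m)\ge0.
\end{equation}

Consider a coefficient of $\widetilde G$ at an exponent whose second
coordinate is negative. Compute it from the first expression in
\eqref{formula}: conjugate $X^o$ by the finitely many relevant factors of
$\Phi_+$, in order of increasing slope, and then by $E_1^{-1}$. Conjugation
never decreases exponents, so at each stage we may discard the monomials with
$m_2\ge0$. For $m_2<0<D_2$,
\[
 \det(D,m)>0\iff m_1/m_2>D_1/D_2 .
\]
This condition holds for $m=o$ and the first $D$. By its left side, it
persists when multiples of $D$ are added to $m$. By its right side, it
persists when we pass to the next $D$. So each conjugation by $f_D$ preserves
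positivity, by \eqref{wall}. The final conjugation by $E_1^{-1}$ does so too,
because $m_2<0$.

For an exponent whose first coordinate is negative, use the second expression
in \eqref{formula} and discard the monomials with $m_1\ge0$. We now conjugate
by the $f_D^{-1}$ in order of decreasing slope, and then by $E_2$. For
$m_1<0<D_1$, the condition $\det(D,m)<0$ is equivalent to $m_2/m_1>D_2/D_1$,
and it persists for the same two reasons. Thus every coefficient retained in
Step~1 is positive.
\end{proof}

\section{Two decompositions}\label{s:two}

The product $E_1E_2$ is a generating series for antisymmetric polynomials. We
shall factor it by decomposing a polynomial ring compatibly with permutations
of the variables. The first lemma separates different slopes, and the second
treats a single slope.

Let $I$ be a nonempty finite set whose elements are coloured white or black,
and let $\Gamma_I$ be its group of colour-preserving permutations. For
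$S\subseteq I$, let $P_S$ and $Q_S$ count the white and the black elements. If
$S$ is nonempty, put $\mu(S)=Q_S/|S|$. Let $R_I=\C[z_i:i\in I]$. For disjoint
$S,T\subseteq I$ put
\[
 K(S,T)=\prod_{j\in S\text{ black}}\ \prod_{i\in T\text{ white}}(z_j-z_i)^g,
 \qquad d(S,T)=\deg K(S,T)=gQ_SP_T .
\]
Define
\[
 J_I=\bigl(K(S,I\setminus S):\ \mu(S)>\mu(I)\bigr)\subseteq R_I,
 \qquad H_I=R_I/J_I .
\]
Let $H_I^0\subseteq H_I$ be the subalgebra generated by the differences
$z_i-z_j$, and let $s_I$ be the mean of the $z_i$. The generators of $J_I$
involve only differences, so $H_I$ is the polynomial ring $H_I^0[s_I]$.

For a partition $\rho$ of $I$ into nonempty blocks, put
\[
 H_\rho=R_I\Big/\sum_{T\in\rho}J_TR_I=H^0_\rho[s_T:T\in\rho],
 \qquad H_\rho^0=\bigotimes_{T\in\rho}H_T^0 .
\]
Note that $z_i-s_T\in H_T^0$ for $i\in T$. An ordering $\rho=(T_1,\dots,T_r)$
determines the \emph{initial sets} $T_1\cup\dots\cup T_a$ and the polynomial
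$K_\rho=\prod_{a<a'}K(T_a,T_{a'})$.

For any $S,T\subseteq I$, the polynomial $K(S\cap T,T\setminus S)$ divides
$K(S,I\setminus S)$. Hence, for any partition $\pi$,
\begin{equation}\label{van}
 K(S,I\setminus S)\ne0\text{ in }H_\pi\ \Longrightarrow\
 \mu(S\cap T)\le\mu(T)\text{ for every $T\in\pi$ that meets $S$.}
\end{equation}
If $K_\rho\ne0$ in $H_\pi$, this applies to every initial set $S$ of $\rho$,
since $K(S,I\setminus S)$ divides $K_\rho$.

In both lemmas below, $\Gamma_I$ acts on the direct sum by permuting the
variables, and hence the partitions. By Maschke's theorem, it suffices in each
case to filter the left side by graded $\Gamma_I$-submodules whose successive
quotients add up to the right side.

\begin{lemma}\label{HN}
For every ordered partition $\rho$, the element $K_\rho$ is not a zero divisor
in $H_\rho$. As graded $\Gamma_I$-modules,
\[
 R_I\cong\bigoplus_\rho K_\rho H_\rho,
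\]
where $\rho=(T_1,\dots,T_r)$ runs over the ordered partitions with
$\mu(T_1)>\dots>\mu(T_r)$.
\end{lemma}

\begin{proof}
In each linear factor $z_j-z_i$ of $K_\rho$, the indices lie in different
blocks. The factor is therefore monic in $s_T$, where $T\ni j$. This proves
the first assertion.

Let $\theta\in\R^I$ be the indicator vector of the black elements, so that
$\mu(S)$ is the mean of $\theta$ on $S$. The level sets of any
$\lambda\in\R^I$, listed by decreasing value, form an ordered partition. This
defines $K_\lambda$ and $H_\lambda$. Call $\lambda$ \emph{critical} if its
value on each level set $T$ is $\mu(T)$. The critical vectors correspond
bijectively to the partitions in the direct sum.

Let $\delta(\lambda)=\|\theta-\lambda\|$ be the Euclidean distance to $\theta$.
Let $F_{\le t}$ and $F_{<t}$ be the ideals of $R_I$ generated by all
$K_\lambda$ with $\delta(\lambda)\le t$ and $\delta(\lambda)<t$, respectively.

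\smallskip
(a) \emph{The critical $\lambda$ suffice to generate these ideals.}
Given $\lambda$, let $\nu$ be the point nearest to $\theta$ in the closed cone
$\{\nu:\lambda_i\le\lambda_j\Rightarrow\nu_i\le\nu_j\}$. Then
$\delta(\nu)\le\delta(\lambda)$, and $K_\nu$ divides $K_\lambda$. The value of
$\nu$ on any of its level sets can be moved slightly in either direction
without leaving the cone. By minimality, $\nu$ is critical.

\smallskip
(b) \emph{If $\lambda$ is critical and $T$ is a level set of $\lambda$, then
$K_\lambda J_T\subseteq F_{<\delta(\lambda)}$.}
Let $S\subset T$ with $\mu(S)>\mu(T)$, and put $\nu=\lambda+\eta1_S$ for small
$\eta>0$. Then $K_\lambda K(S,T\setminus S)=K_\nu$ and
$\delta(\nu)<\delta(\lambda)$.

\smallskip
(c) \emph{If $\lambda$ is critical, $\nu\neq\lambda$, and $K_\nu\ne0$ in
$H_\lambda$, then $\delta(\nu)>\delta(\lambda)$.}
By \eqref{van}, $\langle\theta-\lambda,1_S\rangle\le0$ for every initial set
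$S$ of $\nu$, with equality for $S=I$. Now $\nu$ is a constant vector plus a
nonnegative combination of these $1_S$. Hence
$\langle\theta-\lambda,\nu\rangle\le0=\langle\theta-\lambda,\lambda\rangle$,
which gives $\delta(\nu)^2\ge\delta(\lambda)^2+\|\lambda-\nu\|^2$.

\smallskip
By (a), the ideals $F_{\le t}$ rise from $0$ to $R_I$ in finitely many jumps.
By (a) and (b), the map
\[
 \bigoplus_{\lambda\text{ critical},\ \delta(\lambda)=t}H_\lambda
 \longrightarrow F_{\le t}/F_{<t},
 \qquad (h_\lambda)\longmapsto\sum_\lambda K_\lambda h_\lambda,
\]
is well defined and surjective. Suppose that
$\sum K_\lambda h_\lambda\in F_{<t}$, and project to one of the rings
$H_\lambda$. By (c) we get $K_\lambda h_\lambda=0$ there, so $h_\lambda=0$.
Thus the map is also injective.
\end{proof}

Call a partition $\rho$ of $I$ \emph{balanced} if $\mu(T)=\mu(I)$ for every
block $T$. Then $d(S,T)=d(T,S)$ for any two blocks. Put
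\[
 \Delta_\rho=\prod_{\{S,T\}}(s_S-s_T)^{d(S,T)},\qquad
 d(\rho)=\sum_{\{S,T\}}d(S,T),
\]
where $\{S,T\}$ runs over the pairs of distinct blocks. The polynomial
$\Delta_\rho$ is defined up to sign. A balanced $\rho$ has the following two
properties.

\begin{itemize}
\item[(R)] \emph{$H_\rho$ is a quotient of $H_I$.} This follows from
\eqref{van}. Applying it in each block, $H_\pi$ is a quotient of $H_\rho$ for
every balanced refinement $\pi$ of $\rho$.
\item[(M)] \emph{$K_\rho J_{T_a}\subseteq J_I$ for every ordering
$\rho=(T_1,\dots,T_r)$ and every $a$.} Indeed, let $S\subset T_a$ with
$\mu(S)>\mu(I)$, and put $S'=T_1\cup\dots\cup T_{a-1}\cup S$. Then
$\mu(S')>\mu(I)$, and $K(S',I\setminus S')$ divides
$K_\rho K(S,T_a\setminus S)$.
\end{itemize}

For $h\in H_I$ and balanced $\rho$, let $\deg_\rho h$ be the total degree, in
the variables $s_T$, of the image of $h$ in $H_\rho=H_\rho^0[s_T:T\in\rho]$.
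It is $-\infty$ if the image is zero. Define the graded $\Gamma_I$-module
\begin{equation}\label{B}
 B_I=\{h\in H_I^0:\ \deg_\rho h<d(\rho)
 \text{ for every balanced }\rho\ne\{I\}\}.
\end{equation}

\begin{lemma}\label{PBW}
As graded $\Gamma_I$-modules,
\[
 H_I\cong\bigoplus_{\rho}\Delta_\rho\bigotimes_{T\in\rho}B_T[s_T],
\]
where $\rho$ runs over the unordered balanced partitions, and each summand is
regarded as a subspace of $H_\rho$.
\end{lemma}

\begin{proof}
For $n\ge0$ and $0\le r\le|I|$, let $F_{n,r}$ consist of the $h\in H_I$ such
that
\[
 \deg_\pi h\le n+d(\pi)\quad\text{for all balanced $\pi$, with strict
 inequality if }|\pi|>r.
\]
Here $|\pi|$ is the number of blocks. Taking $\pi=\{I\}$ shows that
$F_{0,0}=0$. Also $F_{n,|I|}=F_{n+1,0}$, so these spaces form an increasing
exhaustive filtration of $H_I$.

For $h\in F_{n,r}$ and balanced $\rho$ with $r$ blocks, let $h_\rho\in H_\rho$
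be the part of $h$ of degree $n+d(\rho)$ in the $s_T$. The map
$h\mapsto(h_\rho)_{|\rho|=r}$ is equivariant and has kernel $F_{n,r-1}$. It
remains to show that its image is
\begin{equation}\label{image}
 \bigoplus_{|\rho|=r}\Delta_\rho\cdot
 \Bigl(\bigotimes_{T\in\rho}B_T\Bigr)\otimes\C[s_T:T\in\rho]_n ,
\end{equation}
where the subscript $n$ denotes forms of degree $n$.

\smallskip
(a) \emph{$h_\rho$ is divisible by $\Delta_\rho$.}
Merge two blocks $S,T$ of $\rho$ to obtain $\pi$. Then
\[
 \deg_\pi h\le n+d(\pi)=n+d(\rho)-d(S,T).
\]
The map $H_\pi\to H_\rho$ sends $H^0_\pi$ into $H_\rho^0[s_S-s_T]$, and it
sends the block means of $\pi$ to linear forms in those of $\rho$. So every
resulting term of degree $n+d(\rho)$ contains $(s_S-s_T)^{d(S,T)}$. These
powers are pairwise coprime in $\C[s_T:T\in\rho]$, so expanding in a basis of
$H^0_\rho$ proves the claim.

\smallskip
(b) \emph{The coefficients of $h_\rho$ lie in $\bigotimes_{T\in\rho}B_T$.}
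Refine one block $T$ of $\rho$ by a balanced partition $\tau\ne\{T\}$ to
obtain $\pi$. Since $|\pi|>r$,
\[
 \deg_\pi h<n+d(\pi)=n+d(\rho)+d(\tau).
\]
For $S\in\rho$, the operator $\sum_{i\in S}\partial/\partial z_i$ acts on
$H_\rho$ as $\partial/\partial s_S$. It also acts on $H_\pi$, where it lowers
$\deg_\pi$ by at least one. Up to a nonzero scalar, each coefficient
$u\in H_\rho^0$ of $h_\rho$ is obtained from $h$ by applying $n+d(\rho)$ of
these operators. Hence $\deg_\pi u<d(\tau)$. As $\tau$ is arbitrary,
$u\in B_T\otimes\bigotimes_{S\ne T}H_S^0$. Intersecting over $T$ proves the
claim.

\smallskip
By (a) and (b), the image is contained in \eqref{image}.

\smallskip
(c) \emph{The image is all of \eqref{image}.}
Fix a balanced $\rho$ with $r$ blocks and order it arbitrarily. Let
$f=\varphi\prod_{T\in\rho}u_T$, where $\varphi$ is a form of degree $n$ in the
$s_T$ and $u_T\in R_T$ represents an element of $B_T$. Put $h=K_\rho f$.

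Let $\pi$ be balanced with $h\ne0$ in $H_\pi$, and let $\tau$ be the common
refinement of $\rho$ and $\pi$. Every initial set $S$ of $\rho$ has
$\mu(S)=\mu(I)$, so the inequalities in \eqref{van} are all equalities. Taking
differences of consecutive initial sets shows that $\tau$ is balanced. By
\eqref{B},
\begin{equation}\label{degf}
 \deg_\tau f\le n+\sum_{T\in\rho}d(\tau|_T)=n+d(\tau)-d(\rho),
\end{equation}
and the inequality is strict unless $\tau=\rho$.

Next, $K_\rho$ is a product of factors $K(C,C')$, one for each pair of blocks
of $\tau$ separated by $\rho$. Only the pairs that are also separated by $\pi$
contribute to $\deg_\pi$. Every pair is separated by $\rho$ or by $\pi$, so
inclusion--exclusion gives
\begin{equation}\label{degK}
 \deg_\pi K_\rho\le d(\rho)+d(\pi)-d(\tau).
\end{equation}

By (M), applied in each block of $\pi$, we have $K_\rho J_C=0$ in $H_\pi$ for
all $C\in\tau$. So the image of $K_\rho f$ in $H_\pi$ depends only on the image
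of $f$ in $H_\tau$. We may therefore replace $f$ by a polynomial of degree
$\deg_\tau f$ in the $s_C$, whose coefficients involve only differences within
blocks of $\tau$. Such a polynomial has $\deg_\pi$ at most $\deg_\tau f$.
Adding \eqref{degf} and \eqref{degK} now gives
\[
 \deg_\pi h\le n+d(\pi),\quad\text{with strict inequality unless $\rho$
 refines $\pi$.}
\]
Thus $h\in F_{n,r}$, and $h_\pi=0$ for every other $\pi$ with $r$ blocks.
Finally, the part of $K_\rho$ of top degree in the $s_T$ is $\pm\Delta_\rho$,
so $h_\rho=\pm\Delta_\rho f$. These elements span \eqref{image}.
\end{proof}

\section{Proof of Proposition~\ref{fact}}\label{s:proof}

Rescale the grading so that each $z_i$ has degree $2\ell$, and write $\dim_v$
for graded dimension. Let $V_1$ have a basis in degrees $b,3b,\dots,2\ell-b$,
and let $V_2$ have a basis in degrees $c,3c,\dots,2\ell-c$. A set $I$ with $P$
white and $Q$ black elements has \emph{type} $D=(bP,cQ)$, and we write
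$Z_I=Z_D$. Note that $\mu(I)$ is a strictly increasing function of the slope
of $D$. For a graded $\Gamma_I$-module $M$, put
\[
 \Alt M=\bigl(M\otimes V_1^{\otimes P}\otimes V_2^{\otimes Q}
 \otimes\sgn\bigr)^{\Gamma_I},\qquad [M]=(\dim_v\Alt M)\,Z_I .
\]
Define $L_D$, $a_{D,j}$ and $\epsilon_D$ by
\[
 L_D=\Alt\bigl(B_I[s_I]\bigr),\qquad \sum_ja_{D,j}v^j=\dim_vL_D,\qquad
 \epsilon_D=-(-1)^{P+Q+gPQ}.
\]

\paragraph{The product formula \eqref{prod}.}
In the sums below, $I$ runs over one coloured set of each type. We have
$\Alt R_I=\Lambda^P(V_1[z])\otimes\Lambda^Q(V_2[z])$. The space $V_1[z]$ has one
basis vector in each degree $(2i+1)b$, $i\geq0$, and similarly for $V_2[z]$.
Hence
\[
 E_1E_2=1+\sum_I[R_I].
\]
Since $g\ell=bc$, every ordered partition $\rho=(T_1,\dots,T_r)$ of $I$
satisfies
\begin{equation}\label{shift}
 Z_{T_1}\cdots Z_{T_r}=v^{\deg K_\rho}Z_I
\end{equation}
in the rescaled grading. When a finite group permutes the summands of a direct
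sum, its invariants are computed by taking one summand from each orbit and
passing to the invariants of its stabilizer. We apply this to the two lemmas.

In Lemma~\ref{HN}, an orbit is a sequence of types of strictly decreasing
slope. The stabilizer of $\rho$ is $\prod_{T\in\rho}\Gamma_T$, and it fixes
$K_\rho$. By \eqref{shift}, the orbit contributes $[H_{T_1}]\cdots[H_{T_r}]$.
Therefore
\[
 E_1E_2=\prod_{\mu\text{ decreasing}}\Bigl(1+\sum_{\mu(I)=\mu}[H_I]\Bigr).
\]

In Lemma~\ref{PBW}, an orbit is given by the number $n_D$ of blocks of each
type $D$. The stabilizer is
$\prod_{T\in\rho}\Gamma_T\rtimes\prod_D\mathfrak S_{n_D}$. Exchanging two blocks
of type $D=(bP,cQ)$ is a permutation of sign $(-1)^{P+Q}$, and it multiplies
$\Delta_\rho$ by $(-1)^{gPQ}$. So the invariants are the tensor product over
$D$ of
\[
 \Lambda^{n_D}L_D\quad\text{if }\epsilon_D=1,\qquad
 \operatorname{Sym}^{n_D}L_D\quad\text{if }\epsilon_D=-1,
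\]
shifted in degree by $\deg\Delta_\rho=\deg K_\rho$. By \eqref{shift}, this
shift turns $Z_I$ into $\prod_DZ_D^{n_D}$. The generating series of these
exterior or symmetric powers is exactly $f_D$. Thus
$1+\sum_{\mu(I)=\mu}[H_I]$ is the product of the $f_D$ of the corresponding
slope, and \eqref{prod} follows.

\paragraph{The inequality \eqref{mono}.}
We treat $n\in D_1\Z+\ell\Z$; the other case is the same with $V_2$ in place of
$V_1$. Put $k=\ell/b=\dim V_1$, and write $n=bt$ with $0\le t\in P\Z+k\Z$.

The space $L_D$ is a direct sum of spaces $M[s_I]$ with
$M=(W\otimes V_1^{\otimes P})^{\Gamma_I}$, where $W$ runs over the homogeneous
components of $B_I\otimes V_2^{\otimes Q}\otimes\sgn$. Fix one such $M$. Give
the basis vectors of $V_1$ the \emph{weights} $0,1,\dots,k-1$ in order of
degree, give $W$ weight $0$, and give $s_I$ weight $k$. On $M[s_I]$, the degree
is then a constant plus $2b$ times the weight. Let $w_i$ be the dimension of
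the weight-$i$ part of $M$. The weight-$j$ part of $M[s_I]$ has dimension
$w_j+w_{j-k}+w_{j-2k}+\cdots$, so it suffices to show that
\begin{equation}\label{partial}
 \sum_{i\le j,\ i\equiv j\ (\mathrm{mod}\ k)}(w_{i+t}-w_i)\ge0
 \qquad\text{for all }j\in\Z.
\end{equation}

The group $\operatorname{GL}(V_1)$ acts on the finite-dimensional space $M$,
and we use this action twice. First, the cyclic shift of the basis of $V_1$
raises weights in $M$ by $P$ modulo $k$. Since $t\in P\Z+k\Z$, the differences
$w_{i+t}-w_i$ therefore sum to zero over each residue class modulo $k$.

Second, regard $V_1$ as the irreducible $\mathfrak{sl}_2$-module of dimension
$k$. Then $M$ is an $\mathfrak{sl}_2$-module, so $w_i$ is a nonincreasing
function of $|i-i_0|$, where $i_0=P(k-1)/2$. Hence $w_{i+t}-w_i$ is nonnegative
for $i\le i_0-t/2$ and nonpositive for $i\ge i_0-t/2$.

A finitely supported sequence that is first nonnegative, then nonpositive, and
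has sum zero has nonnegative partial sums. This proves \eqref{partial}, and
with it Proposition~\ref{fact} and Theorem~\ref{main}. \qed

\begin{thebibliography}{99}\small

\bibitem{CG} M.~W.~Cheung, M.~Gross, G.~Muller, G.~Musiker, D.~Rupel,
S.~Stella and H.~Williams, \emph{The greedy basis equals the theta basis: a
rank two haiku}, J. Combin. Theory Ser. A \textbf{145} (2017), 150--171.

\bibitem{DMa} B.~Davison and T.~Mandel, \emph{Strong positivity for quantum
theta bases of quantum cluster algebras}, Invent. Math. \textbf{226} (2021),
725--843.

\bibitem{DMe} B.~Davison and S.~Meinhardt, \emph{Cohomological
Donaldson--Thomas theory of a quiver with potential and quantum enveloping
algebras}, Invent. Math. \textbf{221} (2020), 777--871.

\bibitem{E} A.~I.~Efimov, \emph{Cohomological Hall algebra of a symmetric
quiver}, Compos. Math. \textbf{148} (2012), 1133--1146.

\bibitem{FR} H.~Franzen and M.~Reineke, \emph{Semistable Chow--Hall algebras of
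quivers and quantized Donaldson--Thomas invariants}, Algebra Number Theory
\textbf{12} (2018), 1001--1025.

\bibitem{H} M.~Haiman, \emph{Conjectures on the quotient ring by diagonal
invariants}, J. Algebraic Combin. \textbf{3} (1994), 17--76.

\bibitem{JN} S.~Jindal and A.~Negu\c{t}, \emph{BPS Lie algebras, perverse
filtrations and shuffle algebras}, arXiv:2604.00124 (2026).

\bibitem{K} F.~Kirwan, \emph{Cohomology of Quotients in Symplectic and
Algebraic Geometry}, Princeton University Press, 1984.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra,
exponential Hodge structures and motivic Donaldson--Thomas invariants},
Commun. Number Theory Phys. \textbf{5} (2011), 231--352.

\bibitem{LLRZ1} K.~Lee, L.~Li, D.~Rupel and A.~Zelevinsky, \emph{Greedy bases
in rank 2 quantum cluster algebras}, Proc. Natl. Acad. Sci. USA \textbf{111}
(2014), 9712--9716.

\bibitem{LLRZ2} K.~Lee, L.~Li, D.~Rupel and A.~Zelevinsky, \emph{The existence
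of greedy bases in rank 2 quantum cluster algebras}, Adv. Math. \textbf{300}
(2016), 360--389. Numbering as in arXiv:1405.2414.

\bibitem{LLZ} K.~Lee, L.~Li and A.~Zelevinsky, \emph{Greedy elements in rank 2
cluster algebras}, Selecta Math. \textbf{20} (2014), 57--82.

\bibitem{T} Q.~Tang, \emph{A note on universal positivity of rank-two quantum
greedy elements}, arXiv:2609.37452 (2026).

\end{thebibliography}
\end{document}
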